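# Counting curves in blowups of $\mathbb{CP}^2$ one point at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Parker's recursive formula for the Gromov–Witten invariants, in all genera, of all blowups of the projective plane. Moving one blown-up point onto the relative divisor changes the relative invariants by Pascal's rule, and the formula for the absolute invariants follows by iteration. No multiple cover contribution has to be evaluated.

This paper reproves Parker's theorem [P] that a single recursion computes the Gromov–Witten invariants of every blowup of $\mathbb{CP}^2$. Earlier recursions treat genus zero (Göttsche and Pandharipande [GP]), the plane itself (Caporaso and Harris [CH]), and blowups at up to eight points (Vakil [V], Shoval and Shustin [SS], Brugallé [B]). The theorem says that a relative potential $F$ is determined by relations
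$$\overrightarrow y e^F=e^F\overleftarrow y,$$
and that the absolute potential of the $n$-point blowup is
$$G_n=\Psi(F_n)+\sum_i x^{-1}q^{E_i},$$
where $\Psi$ substitutes elementary symmetric polynomials.

The only proof I know is the original one. It obtains the second formula from a degeneration with $n+3$ components and five types of tropical vertex. It then needs a multiple cover formula, found through a second degeneration and a recursion for binomial coefficients, and a cancellation over partitions. We replace all of this by the identity
$$\Phi_{n,j+1}\big(p(s)\big)=\Phi_{n+1,j}\big((1+ts)\,p(s)\big),$$
which comes from a degeneration with two components. The factor $1+ts$ reflects one fact: a connected curve in a multiple of the fibre class of a ruling lies in a single fibre.

Section 1 recalls the general gluing formula of [P2], on which both proofs rest. We assume no result of [P]. Section 2 states the theorem, and Section 3 proves the relations. Section 4 proves the identity above, using a short lemma from Section 5.

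The product rule (4), the induction in Lemma 2.2 and the argument of Section 3 are condensed forms of Parker's. The main simplification is in Sections 4 and 5. Specializing one point at a time goes back to [CH], and McDuff and Siegel [MS] push point constraints together in genus zero. The function $1+t$ attached to a point blown up on the boundary is familiar from Gross, Pandharipande and Siebert [GPS].

## 1. Background

Dimensions are complex, and $(a,b)\wedge(c,d)=ad-bc$.

### 1.1. Relative invariants of surfaces

A *pair* $(S,D)$ is a smooth projective surface with a simple normal crossing divisor. Its relative invariants are those of the associated exploded manifold [P4]. They are unchanged by deformations and by toric blowups, that is, blowups of nodes of $D$ [P1, P4].

The dual complex of $(S,D)$ has a ray for each component of $D$ and a quadrant for each node. A nonzero integral vector $u$ in it prescribes the contact orders at a marked point, called an *end*. Connected curves of genus $g$ and class $\beta$ with $k$ labelled ends have virtual dimension
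$$g-1+c+k,\qquad c:=-(K_S+D)\cdot\beta. \tag{1}$$
Suppose $u$ is $m$ times a primitive vector. The end is evaluated in the boundary curve $B_u$ corresponding to the ray of $u$ in a toric blowup. To *constrain* the end is to insert $m$ times the class of a point of $B_u$.

When $D=D_0+\dots+D_n$ is a chain of smooth rational curves with $n\ge1$, we draw the dual complex in $\mathbb R^2$. The ray generators $\nu_i$ are chosen so that $\nu_0,\nu_1$ is a basis of $\mathbb Z^2$ and
$$\nu_{i-1}+D_i^2\,\nu_i+\nu_{i+1}=0\qquad(0\le i\le n). \tag{2}$$
The cases $i=0,n$ define $\nu_{-1}$ and $\nu_{n+1}$, which we call the *exit vectors* of the two boundary rays.

### 1.2. The gluing formula

Let $\mathcal X$ be a projective family of surfaces over a disc, with smooth total space and reduced central fibre $\mathcal X_0$. Let $\mathcal D$ be a horizontal divisor which makes the other fibres into pairs, and suppose $\mathcal X_0+\mathcal D$ has simple normal crossings. Trivial families are allowed.

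Let $P$ be the dual complex of the central fibre. It has a *corner* for each component of $\mathcal X_0$, a 1-cell for each double curve of $\mathcal X_0+\mathcal D$ inside $\mathcal X_0$, and a 2-cell for each triple point. For us, $P$ always embeds in $\mathbb R^2$. Each point of $P$ has a *local pair*, defined up to toric blowup:

- At a corner, it is the component relative to its double curves.
- On the 1-cell of a curve $C$, it is $\mathbb P(\mathcal O\oplus N_C)$ relative to its two sections and the fibres over triple points. Here $N_C$ is the normal bundle in a component of $\mathcal X_0$.
- In a 2-cell, it is a toric surface relative to its whole boundary.

A *tropical curve* $\gamma$ is a connected metric graph mapped to $P$, with each open edge mapped into one open cell with constant integral derivative. Its unbounded edges are its ends. Each vertex $V$ carries a genus $g_V$ and a curve class in its local pair, and the derivatives of the edges leaving $V$ are contact data there. Thus (1) gives numbers $c_V$ and
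$$d_V=g_V-1+c_V+\operatorname{val}(V).$$
The genus of $\gamma$ is $b_1(\gamma)+\sum g_V$. Its class is recorded by the degrees of line bundles on $\mathcal X$, which are sums over the vertices. In particular $c=\sum c_V$.

Each noncontracted edge $e$ has a multiplicity $m_e$ and an evaluation curve $B_e$. Let $\eta_V$ be the pushforward of the virtual class at $V$ to $\prod_{e\ni V}B_e$. It is a class of dimension $d_V$ in refined cohomology [P3]. Besides pullback and integration over fibres, we use two properties of this theory. Classes of negative dimension vanish, and a zero-dimensional class is its degree times the class of a point.

**Theorem 1.1** (Gluing formula [P2, equation (1)]). *Consider an invariant of the general fibre with $\kappa\in\{0,1\}$ constrained ends and virtual dimension $\kappa$. If $\kappa=1$, choose any half-line $\Lambda\subset P$ in the direction of the constrained end. Then the invariant is the finite sum*
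$$\sum_\gamma\frac{n_\gamma}{|\operatorname{Aut}\gamma|},\qquad n_\gamma=\prod_{e\text{ bounded}}m_e\int_{\prod_eB_e}\theta\prod_V\eta_V,$$
*where $\theta$ is the constraint, or $1$ if $\kappa=0$. The sum is over rigid tropical curves with the given genus, class and labelled ends, whose constrained end eventually runs along $\Lambda$.*

*Rigid* means that $\gamma$ cannot be deformed, subject to this condition, by changing lengths and moving vertices within their cells. Other curves do not contribute, since their deformations would give infinitely many equal terms. In particular no edge is contracted. In [P2] classes are recorded by symplectic area, and a generic Kähler class then records all degrees. Ranganathan [R] proves the algebraic counterpart of the formula.

We need only consider $\gamma$ with $n_\gamma\ne0$. Then every $d_V$ is nonnegative, and every vertex class is represented by a holomorphic curve.

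Place one corner $O$ at the origin. A *branch* $T$ of $\gamma$ is a connected component of the complement of the vertices at $O$. Let $g(T)$ be its genus, $c(T)$ the sum of its $c_V$, and $\ell(T)$ its number of ends. The quantity $\sum d_V-\#\{\text{bounded edges}\}$ equals the virtual dimension $\kappa$. Grouping its terms by branches gives
$$\sum_{V\mapsto O}d_V+\sum_T\big(g(T)-1+c(T)+\ell(T)\big)=\kappa. \tag{3}$$

Suppose now that $\gamma$ is oriented without oriented cycles, with the constrained end incoming and the other ends outgoing, and that each $V$ has exactly $d_V$ incoming edges. Let $n_V$ be the local invariant with these edges constrained. Then
$$n_\gamma=\prod_Vn_V. \tag{4}$$
To see this, choose a vertex with no incoming bounded edge and integrate over its incoming edges. The result is zero-dimensional, so it is $n_V$ times a point class on each outgoing edge. Together with its factor $m_e$, each outgoing bounded edge becomes a constrained end of the remaining graph. Repeat until no vertex is left.

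### 1.3. Vertices away from the corners

Assume that the divisor at each corner is a chain, and that $P\subset\mathbb R^2$ is convex and satisfies (2) at each corner. Every other local pair is then toric, with its fan in the same $\mathbb R^2$. In the interior of $P$ the relative divisor is the whole toric boundary, so $c_V=0$. On a side of $P$ it omits one fibre of the ruling, whose ray is generated by the exit vector $\epsilon$ of that side. In that case $c_V$ is the intersection number with the fibre. The linear equivalences among toric divisors give
$$c_V\ge0,\qquad \sum(\text{derivatives of edges leaving }V)+c_V\,\epsilon=0. \tag{5}$$

**Lemma 1.2.** *Let $V$ be a genus $0$ vertex away from the corners, with incoming derivatives $w,v_1,\dots,v_r$, where the $v_i$ are parallel. Suppose that either*

- *$c_V=0$ and $V$ has exactly one further edge; or*
- *$c_V=1$, there is no further edge, and the $v_i$ are tangent to the side containing $V$.*

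*Then $d_V=r+1$ and $n_V=\prod_i|w\wedge v_i|$.*

*Proof.* The dimension is given by (1). The logarithmic tangent bundle is trivial or an extension of $\mathcal O(\text{fibre})$ by $\mathcal O$, so genus $0$ curves are unobstructed. For general constraints we therefore count maps from $\mathbb{CP}^1$ which meet the open torus.

Put the end $w$ at $0$. Put the further end, or the intersection with the omitted fibre, at $\infty$. Choose coordinates with $-v_i=(0,k_i)$ and $-w=(h,b)$, where $h\ge0$, and $h>0$ if $r=0$. The maps are
$$z\mapsto\Big(\lambda z^h,\ \mu z^b\prod_i(1-z/z_i)^{k_i}\Big).$$
If $h=0$, the constraints prescribe two different values of $\lambda$, so $n_V=0$.

Otherwise rescale $z$ to make $\lambda=1$, which leaves $h$ reparametrizations. With $m=\gcd(h,b)$, the constraints prescribe $\mu^{h/m}$ and each $z_i^h$, so there are $(h/m)h^r$ solutions. Dividing by $h$ and multiplying by $m\prod|k_i|$ gives $\prod h|k_i|$. ∎

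In particular, a bivalent vertex away from the corners with $g_V=c_V=0$ has weight $1$. In a rigid curve such vertices merely mark crossings of the interior 1-cells of $P$, and we omit them from our descriptions.

## 2. The relative invariants and Parker's theorem

Put $u_m=(1,1-m)$. Let $M_n$ be the toric surface with rays $(-1,0),u_0,\dots,u_n,(0,-1)$, and let $N=N_0+\dots+N_n$ be the divisor corresponding to the $u_m$. Thus $(M_0,N)$ is the plane with a line, and $M_{n+1}$ is the blowup of $M_n$ at a smooth point of $N$ lying on $N_n$. The dual complex is the cone $\sigma_n$ spanned by $u_0$ and $u_n$. For $n\ge1$ its upper and lower sides have exit vectors $(-1,0)$ and $(0,-1)$.

Contact data $\Gamma$ for a connected curve is a finite nonempty collection of nonzero integral vectors in $\sigma_n$. It determines the curve class, which has $c=\sum_{(a,b)\in\Gamma}(a+b)$. The virtual dimension is zero when
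$$1-g=\sum_{(a,b)\in\Gamma}(a+b+1). \tag{6}$$
Let $n_\Gamma$ be the invariant in this genus, or $0$ if $g<0$, and set
$$F_n=\sum_\Gamma\frac{n_\Gamma}{|\operatorname{Aut}\Gamma|}\,\Gamma .$$

### 2.1. The absolute potential

Let $H,E_1,\dots,E_n$ be the line class and the exceptional classes of the $n$-point blowup of $\mathbb{CP}^2$. Put $G_n=\sum n_{g,\beta}\,x^{g-1}q^\beta$, summing the invariants of virtual dimension zero with $\beta\ne0$.

Let $e_m$ denote the $m$th elementary symmetric polynomial. Define a linear map $\Psi$ by
$$\Psi\{u_{m_1},\dots,u_{m_k}\}=\prod_{i=1}^k x^{m_i-3}q^H\,e_{m_i}(q^{-E_1},\dots,q^{-E_n}),$$
and $\Psi(\Gamma)=0$ for all other $\Gamma$.

### 2.2. The recursion

Multiply contact data by disjoint union, remembering the components. Then $e^{F_n}=\sum n_\Gamma\Gamma/|\operatorname{Aut}\Gamma|$, summed over possibly disconnected data, where $n_\Gamma$ is multiplicative and $n_\emptyset=1$. The nonzero integral vectors of $\sigma_\infty:=\bigcup\sigma_n$ form the set $A=\{(a,b):a>0,\ b\le a\}$.

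Let $-y$ be an integral vector in the interior of $\sigma_\infty$, and let $X$ be a subset of the ends of $\Gamma$. Given a listing $v_1,\dots,v_r$ of $X$, write $w_i=y+v_1+\dots+v_i$. Define
$$n_{\overrightarrow yX}=\prod_i\max\{0,\,w_{i-1}\wedge v_i\}\quad\text{with $X$ listed clockwise},$$
$$n_{X\overleftarrow y}=\prod_i\max\{0,\,v_i\wedge w_{i-1}\}\quad\text{with $X$ listed anticlockwise}.$$
The order of parallel vectors does not matter. (These are the orders in which the tropical curves meet the rays. The inequality printed in [P] to order $X$ must be reversed to agree with them.)

Form $\Gamma'_{X,y}$ by merging the components which meet $X$ and replacing $X$ by $y$. If $X$ is empty, $y$ forms a new component. Form $\Gamma_{X,y}$ by also adding $w_r$ to the component of $y$. Set
$$\overrightarrow y\,\Gamma=\sum_{X:\,w_r\in A}n_{\overrightarrow yX}\,\Gamma_{X,y}+\sum_{X:\,w_r=(0,-1)}n_{\overrightarrow yX}\,\Gamma'_{X,y},$$
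$$\Gamma\overleftarrow y=\sum_{X:\,w_r\in A}n_{X\overleftarrow y}\,\Gamma_{X,y}+\sum_{X:\,w_r=(-1,0)}n_{X\overleftarrow y}\,\Gamma'_{X,y}.$$
In each of these sums, the output determines the sum $\Sigma\Gamma$ of the vectors of $\Gamma$. Only finitely many $\Gamma$ have a given sum, so both operators extend linearly to infinite series.

**Theorem 2.1** (Parker).

1. *The number $n_\Gamma$ is the same for all $n$ for which it is defined, so the $F_n$ have a limit $F$. For every $y$ as above, $\overrightarrow ye^F=e^F\overleftarrow y$.*
2. *These relations, with $n_\emptyset=1$ and the vanishing of $n_\Gamma$ when (6) gives $g<0$, determine $F$ recursively.*
3. *For every $n$, we have $G_n=\Psi(F_n)+\sum_{i=1}^nx^{-1}q^{E_i}$.*

For $n\le\infty$, say that a series $Z$ supported in $\sigma_n$ satisfies $(R_n)$ if the following holds. Whenever $-y$ is interior to $\sigma_n$, the series $\overrightarrow yZ$ and $Z\overleftarrow y$ agree in all terms whose vectors other than $y$ lie in $\sigma_n$.

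**Lemma 2.2.** *A solution of $(R_n)$ is determined recursively by its coefficients at those $\Gamma$ whose vectors all satisfy $b\ge a-1$.*

*Proof.* We use lexicographic induction on the pair of nonnegative integers $\big(\sum_\Gamma(a-b),\sum_\Gamma(a-1)\big)$. Suppose $\Gamma_0$ contains $v=(a,b)$ with $b\le a-2$. Put $y=(0,-1)-v$, so that $-y=(a,b+1)$ is interior to $\sigma_n$. Compare the coefficients of $\Gamma_0$ with $v$ replaced by $y$.

For a contributing pair $(\Gamma,X)$, the difference $\Sigma\Gamma-\Sigma\Gamma_0$ is $(0,1)$, $(-1,1)$ or $0$, according as $w_r\in A$, $w_r=(-1,0)$ or $w_r=(0,-1)$. In the first two cases $\sum(a-b)$ drops. In the third it is unchanged, and $\sum(a-1)$ drops by $|X|-1$. The only remaining terms have $X=\{v\}$ and $\Gamma=\Gamma_0$. They all occur in $\overrightarrow yZ$, with weight $y\wedge v=a>0$, so we can solve for the coefficient of $\Gamma_0$. ∎

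For $e^{F_n}$, the initial coefficients in the lemma vanish by (6), apart from $n_\emptyset=1$. So part 2 of the theorem follows from part 1.

**Example.** Taking $y=(-1,0)$ gives $n_{\{(1,-1)\}}=1$. Next, $y=(-2,1)$ gives $2n_{\{(2,-2)\}}+\frac12=0$. Then $y=(-1,3)$ gives $n_{\{u_0,u_5\}}=4\cdot(-\frac14)+\frac{2\cdot2}{2}=1$. Under $\Psi$ this term becomes $x^{-1}q^{2H}e_5$, which counts one conic through each five points.

## 3. Deriving the recursion from the gluing formula

**Lemma 3.1.** *Let $(S,D)$ be a pair whose divisor is a chain and whose dual complex is a strictly convex cone $P$. Apply Theorem 1.1 to the trivial family, with a constrained end of incoming derivative $y$, and with $\Lambda$ not on a line through $O$. Then each contributing $\gamma$ consists of:*

- *vertices at $O$, all with $d_V=0$;*
- *a path which starts with the constrained end, turns monotonically about $O$, and finishes with an end or at a vertex on $\partial P$ with $c_V=1$;*
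- *radial edges from the vertices at $O$, each of which is an end or stops on the path.*

*The vertices of the path have genus $0$. If the radial edges which stop on it have derivatives $v_1,\dots,v_r$ in order, then*
$$n_\gamma=\prod_{V\mapsto O}n_V\ \prod_{i=1}^r|w_{i-1}\wedge v_i|.$$

*Proof.* A branch without the constrained end can be dilated about $O$, so by rigidity it is a single end. For the remaining branch $T$, equation (3) reads
$$\sum_{V\mapsto O}d_V+g(T)+c(T)+\ell(T)=2.$$

Call the ends of $T$ and its vertices with $c_V>0$ *terminals*. At any other vertex, (5) shows that if an edge arrives turning one way about $O$, then another leaves turning the same way. So every nonradial edge lies on a strictly monotone path between two distinct terminals.

The constrained end is nonradial, so $c(T)+\ell(T)\ge2$. Hence equality holds, $g(T)=0$, and $d_V=0$ at $O$. Thus $T$ is a tree with exactly two terminals, and the path between them contains every nonradial edge. A vertex of $T$ off this path could slide along its ray, so there is none.

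Orient the edges along the path and away from $O$. Then (4) and Lemma 1.2 give the formula. ∎

**Proposition 3.2.** *The series $e^{F_n}$ satisfies $(R_n)$.*

*Proof.* Take $\Lambda$ on the line $\{Q:y\wedge Q=1\}$, so that the path turns clockwise. The vertices at $O$ form contact data $\Gamma$, and the edges stopping on the path form a subset $X$ meeting every component.

Along the path, the wedge product of derivative and position is constantly $1$. The $i$th radial edge therefore stops at
$$Q_i=\frac{v_i}{w_{i-1}\wedge v_i},$$
which forces $w_{i-1}\wedge v_i>0$. If the path finishes with an end, then $w_r\in\sigma_n\setminus0$. Otherwise it finishes on the lower side, and (5) gives $w_r=(0,-1)$.

Conversely, suppose $X$ is listed clockwise and satisfies these conditions. Then $w_i\wedge Q_i=w_i\wedge Q_{i+1}=1$, so $Q_{i+1}-Q_i=(Q_{i+1}\wedge Q_i)\,w_i$ is a nonnegative multiple of $w_i$. Hence $(\Gamma,X)$ comes from a unique rigid curve, whose weight is $n_\Gamma n_{\overrightarrow yX}$. With ends unlabelled, its automorphism group is the stabilizer of $X$ in $\operatorname{Aut}\Gamma$.

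Allowing components which miss $X$ multiplies the sum by $e^{F_n}$. So the terms of $\overrightarrow ye^{F_n}$ relevant to $(R_n)$ add up to $e^{F_n}$ times the generating series of connected invariants with a constrained end $-y$. Taking $\Lambda$ on $\{y\wedge Q=-1\}$ identifies the corresponding terms of $e^{F_n}\overleftarrow y$ with the same series. ∎

*Proof of Theorem 2.1, parts 1 and 2.* Let $n<n'$. Consider a path contributing to a term of $(R_{n'})$ in which $-y$ is interior to $\sigma_n$ and all other vectors lie in $\sigma_n$. We claim that $X\subset\sigma_n$.

This follows from monotonicity if the path turns anticlockwise or finishes with an end. Otherwise $w_r=(0,-1)$. Suppose that the vectors outside $\sigma_n$ are $v_{l+1},\dots,v_r$, with $l<r$. The path leaves $\sigma_n$ with derivative $w_l$, so
$$0<w_l\wedge u_n=1-\sum_{i>l}v_i\wedge u_n\le0,$$
which is absurd.

Thus the part of $e^{F_{n'}}$ supported in $\sigma_n$ satisfies $(R_n)$, and it equals $e^{F_n}$ by Lemma 2.2. Each coefficient of $(R_\infty)$ involves finitely many $\Gamma$, so it follows from $(R_n)$ for large $n$. ∎

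## 4. Recovering the absolute invariants

Let $M_{n,j}$ be the blowup of $M_n$ at $j$ distinct points off $N$, with exceptional curves $E_1,\dots,E_j$. A curve class $\beta$ is determined by its contact data and the numbers $\alpha_i=\beta\cdot E_i$. Let $n^\alpha_{m_1,\dots,m_k}$ be the connected invariant of $(M_{n,j},N)$ of virtual dimension zero with ends $u_{m_1},\dots,u_{m_k}$. For $p(s)=p_0+p_1s+\dots+p_ns^n$, put
$$\Phi_{n,j}(p)=\sum_{k\ge1}\frac1{k!}\sum_{m_1,\dots,m_k,\ \alpha}n^\alpha_{m_1,\dots,m_k}\ t_1^{\alpha_1}\cdots t_j^{\alpha_j}\ p_{m_1}\cdots p_{m_k}.$$

We need one more pair. Let $Y$ be the blowup of $\mathbb{CP}^2$ at a point, with exceptional curve $E$ and fibre class $\phi$. Take it relative to two lines $L_1,L_2$ disjoint from $E$. Draw its dual complex with generators $-u_{n+1}$ for $L_1$ and $u_n$ for $L_2$. Changing $n$ only shears this picture, fixing $(0,1)$.

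Since $L_1$ and $L_2$ are homologous, the contact vectors of a curve of class $\beta$ add up to $(0,\lambda)$, where $\lambda=\beta\cdot L_1$. Moreover $c=\beta\cdot\phi\ge0$. If $c=0$, then $\beta=\lambda\phi$ and $\beta\cdot E=\lambda$.

For $\lambda,d\ge1$, define two genus $0$ invariants of this pair:

- $\rho_\lambda$ counts curves of class $\lambda\phi$ with the single end $(0,\lambda)$;
- $\tau_d$ counts curves of class $d\phi$ with a constrained end $-u_{n+1}$ and a free end $u_{n+1}+(0,d)$.

In Section 5 we show that
$$\exp\Big(\sum_\lambda\lambda\rho_\lambda t^\lambda\Big)=1+\sum_d\tau_dt^d=1+t. \tag{7}$$

**Proposition 4.1.** *With $t=t_{j+1}$, we have $\Phi_{n,j+1}(p)=\Phi_{n+1,j}\big((1+ts)\,p\big)$.*

*Proof.* Let $o\in N_n$ be the point whose blowup gives $M_{n+1,j}$. Blow up $(o,0)$ in the product of $M_{n,j}$ with a disc, and let $\mathcal D$ be the strict transform of $N$ times the disc. The exceptional plane meets $M_{n+1,j}$ in a line $L_1$ and meets $\mathcal D$ in a line $L_2$.

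Next take a moving point of $M_{n,j}$ which crosses $N_n$ transversely at $o$ at time $0$. The strict transform of its graph meets the exceptional plane away from $L_1\cup L_2$. Blow up this section. The general fibre is now $(M_{n,j+1},N)$, and the central fibre is $M_{n+1,j}\cup Y$. The curve $E_{j+1}$ specializes to $E$.

The dual complex is
$$P=\sigma_n+[0,1]\,u_{n+1},$$
with $M_{n+1,j}$ at $O$ and $Y$ at the corner $R=u_{n+1}$. Its upper side has exit vector $(-1,0)$, and its other two sides have exit vector $(0,-1)$. Apply Theorem 1.1, with $\kappa=0$, to a coefficient of $\Phi_{n,j+1}$.

*The dimension count.* Every vertex away from $O$ has $c_V\ge0$. The first coordinates of the derivatives leaving it add up to $c_V$ if it lies on the upper side, and to $0$ otherwise. Every end has first coordinate $1$. Summing over a branch therefore gives
$$a(T)\le\ell(T)\le a(T)+c(T),$$
where $a(T)$ is the sum of the first coordinates of the edges by which $T$ leaves $O$. Each such edge contributes at least $1$.

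If no vertex lay at $O$, then $T=\gamma$ would have $c(T)\ge\ell(T)\ge1$, contradicting (3). So every branch has $\ell(T)\ge a(T)\ge1$. All terms of (3) are then nonnegative, and hence zero:
$$g(T)=c(T)=0,\qquad \ell(T)=a(T)=1.$$
Each branch is thus a tree with one end, attached to $O$ by one edge of derivative $u_m$ for some $0\le m\le n+1$. By connectedness there is a single vertex at $O$, and it has $d_V=0$. After orienting each branch towards its end, we may apply (4).

It follows that $\Phi_{n,j+1}$ is obtained from $\Phi_{n+1,j}$ by replacing its $m$th variable with the weighted sum of the branches starting with $u_m$. We must show that this sum is $p_m+tp_{m-1}$, where $p_{-1}=p_{n+1}=0$.

*The branches.* First coordinates are conserved at every vertex of $T$. So the derivatives along the path from $O$ to the end have first coordinate $1$, and all other edges are vertical. By Lemma 1.2, a vertex away from $R$ with only vertical edges is bivalent, and we omit it. Since $T$ is a tree, each vertical edge then joins a univalent vertex at $R$ to the path.

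The path can therefore bend only on the vertical line through $R$. It crosses this line once, at the point $u_m$. There are two cases.

- If $m\le n$, it receives vertical edges $(0,\lambda_1),\dots,(0,\lambda_r)$, possibly none, and leaves with derivative $u_{m-d}$, where $d=\sum\lambda_i$. It stays in $P$ exactly when $d\le m$. By Lemma 1.2 the weight is $\prod_i\lambda_i\rho_{\lambda_i}t^{\lambda_i}$. Summing over partitions of $d$, divided by their automorphisms, gives the term of degree $d$ in $\exp(\sum\lambda\rho_\lambda t^\lambda)$.
- If $m=n+1$, it passes through $R$, so there are no vertical edges. It leaves $R$ with derivative $u_{m-d}$, where $1\le d\le m$, and its weight is $\tau_dt^d$.

In both cases (7) gives the sum $p_m+tp_{m-1}$. ∎

The last ingredient is the standard comparison with invariants relative to a line.

**Lemma 4.2.** *For $k\ge1$, the absolute invariant of $M_{0,j}$ of virtual dimension zero in class $kH-\sum\alpha_iE_i$ is the coefficient of $p_0^k\prod t_i^{\alpha_i}$ in $\Phi_{0,j}$.*

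*Proof.* Degenerate $M_{0,j}$ to the normal cone of the line $N_0$, with $\mathcal D$ empty. The new component is the Hirzebruch surface $\mathbb F_1$, attached along its $(-1)$-section. Here $P$ is a segment, so each branch of a rigid curve has one vertex, lying in $\mathbb F_1$.

The class of this vertex meets the fibre $h\ge0$ times and the section $\lambda\ge0$ times, not both zero. It has $c=3h+\lambda\ge1$. Equation (3) forces $g(T)=h=0$ and $\lambda=1$. So each branch is a fibre, and has weight $1$ because one fibre passes through a given point. There are $k$ branches, attached to one vertex at $O$, and $|\operatorname{Aut}\gamma|=k!$. ∎

*Proof of Theorem 2.1, part 3.* Applying Proposition 4.1 $n$ times gives
$$\Phi_{0,n}(p_0)=\Phi_{n,0}\Big(p_0\prod_{i=1}^n(1+t_is)\Big)=\Phi_{n,0}\Big(\sum_m p_0\,e_m(t_1,\dots,t_n)\,s^m\Big).$$
Set $p_0=x^{-3}q^H$ and $t_i=xq^{-E_i}$. The right side becomes $\Psi(F_n)$. By (1), an absolute invariant of virtual dimension zero has $g-1=\sum\alpha_i-3k$. So by Lemma 4.2 the left side becomes the part of $G_n$ with $\beta\cdot H>0$.

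Any other nonconstant connected curve covers some $E_i$, say $d$ times, and has virtual dimension $g-1+d$. This vanishes only for $g=0$ and $d=1$, and the curve $E_i$ contributes $x^{-1}q^{E_i}$. ∎

## 5. The plane blown up once, relative to two lines

**Lemma 5.1.** *Equation (7) holds.*

*Proof.* Use the coordinates with $n=0$, so that $L_1$ and $L_2$ correspond to $(-1,0)$ and $(1,1)$. We compute $\tau_d$ in two ways.

First put the constraint at a general point of $L_1$. A connected curve of class $d\phi$ through this point lies in the fibre through it, and that fibre misses $L_1\cap L_2$. For $d\ge2$, the free end
$$(1,d)=(d-1)(-1,0)+d\,(1,1)$$
must map to $L_1\cap L_2$, so $\tau_d=0$. For $d=1$ the only curve is the fibre itself, which is unobstructed, so $\tau_1=1$.

Now apply Lemma 3.1 with $y=(1,0)$ and $\Lambda$ at height $1$. The $c_V$ are nonnegative and add up to $0$, so they all vanish, as do the genera. Hence the path finishes with the free end. Each vertex at the corner has $d_V=0$, so it is univalent, with an edge $(0,\lambda_i)$ and weight $\rho_{\lambda_i}$.

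There is one such tropical curve for each partition $(\lambda_i)$ of $d$. Its weight is $\prod\lambda_i\rho_{\lambda_i}$, and its automorphisms are those of the partition. Thus $\tau_d$ is the coefficient of $t^d$ in $\exp(\sum\lambda\rho_\lambda t^\lambda)$. ∎

This completes the proof of Theorem 2.1. As a by-product, the logarithm of (7) gives the multiple cover formula $\rho_\lambda=(-1)^{\lambda+1}/\lambda^2$ found in [GPS] and [P].
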